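\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\U{\mathcal{U}}
\newcommand\D{\mathcal{D}}
\newcommand\unit[1]{\mathbf{e}^{#1}}
\newcommand\one{\mathbf{1}}
\newcommand\ee{\mathrm{e}}
\newcommand\DH{D_{\mathrm{H}}}
\newcommand\nm[1]{\|#1\|_\infty}
\DeclareMathOperator\imb{imb}
\DeclareMathOperator\Conv{Conv}
\DeclareMathOperator*\argmax{arg\,max}
\DeclareMathOperator*\argmin{arg\,min}

\title{How Closely Can Markets for Indivisible Goods Clear?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With indivisible goods, competitive equilibrium is guaranteed only under a knife-edge condition on preferences. This paper determines, up to a logarithmic factor, how closely prices can clear markets when that condition fails. We attach to each preference domain an index $\delta$ computed from the determinants of its price effects. With $n$ goods, each demanded in at most one unit, the worst-case unavoidable excess demand for a good lies between $(\delta-1)/2$ and $2\delta\ln(2n)$ on every invariant domain. Complementarities, substitutabilities, and income effects can be arbitrary, and the logarithm cannot be removed. The characterization extends to multiunit demand. With quasilinear utility, a single polynomial-time algorithm achieves the upper bound, up to a constant, on all domains.
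\end{abstract}

\section{Introduction}

The question of when prices are guaranteed to clear a market for indivisible goods has a sharp answer. \citet{JT}, building on \citet{DKM} and \citet{BK}, showed that the guarantee holds essentially if and only if preferences are \emph{bundle-consistent}. Equivalently, the matrix of agents' price effects must be totally unimodular.

That condition is easily violated. It fails if agents want overlapping pairs of goods that form a triangle. It also fails if one bidder wants two adjacent licenses together while another wants either one. A designer who faces such preferences needs to know how large the failure is. An auction that must leave three units of a good unsold is usable, and one that must leave three hundred may not be.

The goal of this paper is to answer that question for all preference domains at once. Define the \emph{imbalance} of an economy to be the least $\rho$ such that, at some linear prices and with every agent optimizing, demand for each good is within $\rho$ units of supply. The imbalance of a domain is the largest imbalance of an economy with preferences in the domain.

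Our main result shows that imbalance is governed by a single number. List the domain's price effects as the columns of a matrix, and let the \emph{inconsistency index} $\delta$ be the largest value of $|\det B|^{1/k}$ over all $k\times k$ submatrices $B$ and all $k$. Bundle consistency is the case $\delta=1$. Suppose that there are $n$ goods and that agents consume at most one unit of each. Then, for every domain that satisfies the invariance condition of \citet{JT},
\[
\frac{\delta-1}{2}\;\le\;\text{imbalance}\;\le\;2\delta\ln(2n).
\]
Neither bound involves the number of agents or the supplies. The upper bound holds in every economy. The lower bound comes from economies in which \emph{no} price vector does better. Two examples show what the index measures.

\begin{eg}[Triangles of complements]\label{eg:triangle}
There are three goods, and each buyer wants a particular pair of them or nothing. Equilibrium can fail to exist \citep{BM}. Buyers can only absorb an even total number of units, and correspondingly the three pairs have determinant $2$. The index is $2^{1/3}$. If $m$ such markets operate side by side, the largest determinant grows to $2^m$, but no good becomes harder to clear. The index remains $2^{1/3}$.
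\end{eg}

\begin{eg}[Choosing among contiguous blocks]\label{eg:blocks}
Goods are time slots or frequency bands on a line. Each buyer wants one contiguous block, and may rank the blocks in any way. Goods within a block are complements and different blocks are substitutes, so bundle consistency fails. A single price effect can involve all $n$ goods. Nevertheless, the index is less than $3$, so some prices clear every good to within $6\ln(2n)$ units. We show that some such markets cannot be cleared to within fewer than $\frac12\lfloor\log_2 n\rfloor$ units.
\end{eg}

The upper bound is surprising because price effects describe only the \emph{edges} of an agent's demand set. Clearing the market requires choosing a bundle from each demand set, and two bundles in the same set can differ in ways that resemble no price effect. For instance, an agent who wants any $n/2$ goods has only one-for-one swaps as price effects, and so has index $1$. Yet the differences between her demanded bundles can have index of order $\sqrt n$. Our main technical result is a version of the Shapley--Folkman theorem in which the error depends only on the determinants of the edge directions of the summands.

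We also obtain three further results. The characterization extends to multiunit demand, even with increasing returns. Approximately clearing prices can be found in polynomial time from demand queries, without knowing the domain. And a similar bound applies to the implementation of random allocations in markets without money.

\paragraph*{Related literature.}
Exact existence has been studied by \citet{KC}, \citet{DKM}, \citet{BK}, \citet{BJKT}, and \citet{JT}, and recently by \citet{LY}. These papers do not measure the imbalance when their conditions fail.

Approximate equilibria go back to \citet{Starr}. The Shapley--Folkman argument bounds imbalance by $n$ in our setting; \citet{Budish} and \citet{BR} gave Euclidean bounds in terms of the sizes of bundles or of demand sets. The closest economic antecedent is \citet{NV}, who bound the excess demand for each good linearly in the number $s$ of goods that a change in demand can involve, allowing for income effects. That parameter does not characterize imbalance: in Example~\ref{eg:blocks}, $s=n$. Our bound is at most $2\sqrt s\ln(2n)$. It is smaller than a bound linear in $s$ once $s$ exceeds a multiple of $\ln^2 n$, while theirs is better for small $s$. To our knowledge, no earlier result gives upper and lower bounds that nearly match on every domain.

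Mathematically, the index is the determinant lower bound on hereditary discrepancy introduced by \citet{LSV}. Following \citet{Bansal} and \citet{Matousek}, \citet{JR} showed that it is tight up to logarithms for the problem of assigning signs to vectors. That problem corresponds to agents who are each indifferent between just two bundles, as does the recent solution of the Koml\'os problem by \citet{GFL}. Our rounding result passes from line segments to arbitrary polytopes. Appendix~\ref{app:rel} identifies the ideas that we borrow from this literature.

\section{Setting}

We use the model of \citet{BJKT} and \citet{JT}. There are a set $I$ of $n$ indivisible goods, a divisible money, and a finite set $J$ of agents. Agent $j$ has a nonempty set $X^j\subseteq\{0,1,\dots,M\}^I$ of feasible bundles and a utility function $U^j:\R\times X^j\to\R$. For each bundle $x$, the map $U^j(\cdot,x)$ from money to utility is continuous, strictly increasing, and onto $\R$. Utility is \emph{quasilinear} if $U^j(x_0,x)=x_0+V^j(x)$ for a \emph{valuation} $V^j$.

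An \emph{economy} gives each agent an endowment $(w_0^j,w^j)\in\R\times X^j$. Her demand at prices $p\in\R^I$ is
\[
D^j(p)=\argmax_{x\in X^j}\,U^j\big(w^j_0-p\cdot(x-w^j),\,x\big).
\]
Let $s^j(x;u)$ be the amount of money with which $x$ yields utility $u$. Her \emph{Hicksian demand} is
\[
\DH^j(p;u)=\argmin_{x\in X^j}\,\{s^j(x;u)+p\cdot x\}.
\]

\begin{defn}
The \emph{imbalance} of an economy is the minimum of $\nm{\sum_j(x^j-w^j)}$ over all price vectors $p$ and all selections $x^j\in D^j(p)$. For a domain $\U$ of utility functions, $\imb(\U)$ is the supremum of the imbalances of all economies with utility functions in $\U$.
\end{defn}

Imbalance is an integer, and it is zero exactly when a competitive equilibrium exists. If the imbalance is $\rho$, then an outside party can produce an exact equilibrium by trading at most $\rho$ units of each good at market prices.

Lower bounds require the domain to be somewhat rich. We use the condition under which \citet{JT} prove that bundle consistency is necessary.

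\begin{defn}
A domain $\U$ is \emph{invariant} if (i) whenever $U\in\U$ and $q\in\R^I_{\ge0}$, the function $U(x_0+q\cdot x,x)$ lies in $\U$; and (ii) $\U$ contains the quasilinear utility function with the zero valuation on $\{0,1\}^I$.
\end{defn}

An invariant domain thus contains the \emph{additive} valuations $q\cdot x$ on $\{0,1\}^I$, for $q\ge0$. We write $\unit i$ for the $i$th unit vector and $\one_T$ for the indicator vector of a set $T$.

\section{Price effects and the inconsistency index}

\begin{defn}\label{def:effect}
A nonzero vector $d\in\Z^I$ is a \emph{(marginal) price effect} of a utility function if some Hicksian demand set has at least two elements and is contained in a set of the form $x+\Z d$.
\end{defn}

When $M=1$, these vectors are, up to sign, the changes in compensated demand that a fall in one price can cause (Lemma~\ref{lem:effects}). The price effects of an additive valuation are the vectors $\pm\unit i$.

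\begin{defn}
Let $\D\subseteq\Z^I$ be finite, and consider the matrix whose columns are its elements. Let $\delta_k$ be the largest value of $|\det B|^{1/k}$ over its $k\times k$ submatrices $B$, with $\delta_k=0$ if there are none. The \emph{inconsistency index} of $\D$ is $\delta=\max\{1,\delta_1,\dots,\delta_n\}$. The index of a domain, or of an economy, is the index of the set of all price effects of its utility functions.
\end{defn}

The index has a direct meaning. Take $k$ price effects and look at their components on $k$ goods, forming a nonsingular matrix $B$. By repeating these trades a whole number of times in either direction, agents can absorb only a fraction $1/|\det B|$ of the integer changes in the supply of those goods. The index expresses the worst such loss per good. Adding the vectors $\pm\unit i$ to $\D$ does not change $\delta$, as one sees by expanding determinants along those columns.

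The index can often be bounded by inspection. If goods are ordered on a line, let the \emph{$s$-block domain} consist of the additive valuations and all utility functions whose feasible bundles are unions of at most $s$ intervals of goods. This domain is invariant, and $s=1$ gives Example~\ref{eg:blocks}.

\begin{prop}\label{prop:index}
Let $M=1$.
\begin{enumerate}[label=(\alph*)]
\item If each price effect involves at most $s\ge1$ goods, then $\delta\le\sqrt s$.
\item The $s$-block domain has $\delta\le\sqrt{8s}$.
\item Suppose that the goods can be split into $t$ groups such that the restrictions of the price effects to each group form a totally unimodular set. Then $\delta\le\sqrt{\ee t}$.
\end{enumerate}
\end{prop}

Part (c) describes $t$ markets that are each well behaved in isolation. It places no limit on the interactions across the markets.

\section{When agents consume at most one unit of each good}

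Throughout this section, $M=1$.

\begin{thm}\label{thm:main}
Every economy with index $\delta$ has imbalance at most $2\delta\ln(2n)$. Every invariant domain $\U$ with index $\delta$ satisfies
\[
\frac{\delta-1}{2}\le\imb(\U)\le2\delta\ln(2n).
\]
\end{thm}

Since imbalance is an integer, the lower bound shows that exact existence fails whenever $\delta>1$. This recovers the necessity of bundle consistency. When $\delta=1$, the existence theorem of \citet{JT} gives the sharper conclusion that imbalance is zero. Theorem~\ref{thm:main} covers all the remaining domains. By Proposition~\ref{prop:index}, markets with $s$-block bidders clear to within $O(\sqrt s\log n)$ units, and $t$ linked well-behaved markets clear to within $O(\sqrt t\log n)$ units.

To prove the upper bound, we first find prices that clear the market when demand sets are replaced by their convex hulls. We then choose a point in each convex hull to minimize a sum of two penalties, one for excess demand and one for distance from an actual bundle. If some agent were not at a vertex, small determinants would yield a joint trade that moves agents substantially while barely changing excess demand. The total penalty is strictly concave along that trade, which is impossible at a minimum.

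To prove the lower bound, we build a thick market in which many agents are indifferent along each of $n$ price effects. At one price vector, they can absorb only the supplies in a sparse lattice. At any other price vector, their responses produce a large excess demand or supply.

\subsection{Sharpness of the bounds}

The logarithm cannot be removed, even when the index is bounded.

\begin{prop}\label{prop:log}
The $1$-block domain has index less than $3$, and its imbalance lies between $\frac12\lfloor\log_2n\rfloor$ and $6\ln(2n)$.
\end{prop}

The logarithm arises when obstructions of similar strength occur at every scale. It disappears when the strongest obstructions involve many goods.

\begin{prop}\label{prop:profile}
For each $0<\alpha\le\frac12$, every economy has imbalance at most
\[
\frac5\alpha\max_{1\le k\le n}\delta_k\,(n/k)^\alpha .
\]
\end{prop}

Thus, if $\delta_k\le C\delta\,(k/n)^\alpha$ for all $k$, with $C$ and $\alpha$ fixed, then the index determines $1+\imb(\U)$ up to a constant factor. For example, the domain of all utility functions has $\delta_k\le\sqrt k$ by Hadamard's inequality, so its imbalance is at most $10\sqrt n$. Every nonzero vector in $\{-1,0,1\}^I$ is a price effect for that domain, and there is a Hadamard matrix of order between $n/2$ and $n$, so $\delta\ge\sqrt{n/2}$. Hence the lower bound in Theorem~\ref{thm:main} is also attained up to a constant factor.

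\section{When agents consume several units of a good}

With $M>1$, gaps in demand are a second source of imbalance. Let $M\ge4$ be even and let there be one good. A buyer can consume $0$, $1$, $M-1$, or $M$ units and values each at $2$. There are $M/2$ sellers, who each own one unit and value it at $1$. The index is $1$, but the imbalance is $M/2-1$.

In this example, the gap is not revealed by any linear price. It would be revealed if successive units could carry different prices. Price effects do reveal such gaps on domains that satisfy the following multiunit version of invariance.

\begin{defn}
An invariant domain $\U$ is \emph{strongly invariant} if $U(x_0+\sum_iA_i(x_i),x)$ lies in $\U$ whenever $U\in\U$ and each $A_i:\{0,\dots,M\}\to\R$ is nondecreasing and concave with $A_i(0)=0$.
\end{defn}

The two notions coincide when $M=1$. Any domain that is defined by restricting feasible sets becomes strongly invariant once the additive valuations are included.

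\begin{thm}\label{thm:multi}
Let $M$ be arbitrary and let $\U$ have index $\delta$.
\begin{enumerate}[label=(\alph*)]
\item If $\U$ is invariant, then $(\delta-1)/2\le\imb(\U)\le2M\delta\ln(2n)$. The upper bound holds without invariance.
\item If $\U$ is strongly invariant, then $(\delta-1)/2\le\imb(\U)\le2\delta\ln(2n)$.
\end{enumerate}
\end{thm}

Neither part assumes unit consistency or any other form of diminishing returns. The example above shows that the factor $M$ is needed in part (a).

\section{Implications for market design}

We return to $M=1$ and now suppose that utility is quasilinear. A \emph{demand query} presents an agent with a rational price vector and returns one demanded bundle and its value.

\begin{thm}\label{thm:alg}
Suppose that valuations are integers of absolute value at most $H$. There is a deterministic algorithm that, given the endowments and access to demand queries, finds prices $p$ and bundles $x^j\in D^j(p)$ with
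\[
\Big\|\sum_j(x^j-w^j)\Big\|_\infty\le14\,\delta\ln(2n),
\]
where $\delta$ is the index of the economy. It runs in time polynomial in $n$, $|J|$, and $\log H$, and is given neither $\delta$ nor the price effects.
\end{thm}

By Theorem~\ref{thm:main}, this one algorithm achieves imbalance $O\big((1+\imb(\U))\log n\big)$ on every invariant domain $\U$. The domain itself can also be assessed efficiently from a list of its price effects. Indeed, the factorization norm $\gamma_2$ can be computed by semidefinite programming and approximates $\delta$ within a factor $O(\log n)$ \citep{MNT}. It therefore approximates $1+\imb(\U)$ within a factor $O(\log^2n)$.

A seller who cannot exceed her supply can hold back a small reserve.

\begin{cor}\label{cor:auction}
Suppose that $0\in X^j$ and $V^j(0)=0$ for each bidder $j$. Let $\rho=\lfloor2\delta\ln(2n)\rfloor$, and suppose that the supply $q_i$ of each good is at least $\rho$. There are nonnegative prices and demanded bundles such that no good is oversold, at most $2\rho$ units of each good with a positive price are unsold, and total value is at least $1-2\rho/\min_iq_i$ times the optimum.
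\end{cor}

The same methods apply without money. Pseudomarkets \citep{HZ} and related mechanisms give each agent a lottery, and respect supply only in expectation. \citet{BCKM} and \citet{NPV} studied when such lotteries can be run jointly, either exactly or with small violations of supply. The index gives a guarantee for all valuations.

\begin{thm}\label{thm:lottery}
Let the agents' valuations have index $\delta$, and give each agent an arbitrary lottery over $X^j$. There is a joint lottery in which each agent has the same expected bundle and at least the same expected value, and in every realization of which the total consumption of each good is within $9\delta\ln(2n)$ of its expectation.
\end{thm}

\section{Conclusion}

The determinants of price effects decide whether markets for indivisible goods clear exactly. We have shown that they also decide, up to a logarithmic factor, how closely markets clear in all other cases. Large packages and pervasive inconsistencies need not prevent linear prices from working well. What matters is whether the index is small relative to supply.

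Two questions remain open. Propositions~\ref{prop:log} and~\ref{prop:profile} show that the index alone cannot determine imbalance up to a constant, but a finer statistic of the price effects might. And we do not know whether the factor $M$ in Theorem~\ref{thm:multi}(a) is needed when preferences are unit-consistent in the sense of \citet{JT}.

\appendix

\section{Relationship to bundle consistency and discrepancy}\label{app:rel}

\citet{JT} call a nonzero vector $d$ a compensated price effect if $\DH(p;u)=\{x\}$ and $x+d\in\DH(p';u)$, where $p'$ is obtained from $p$ by lowering one price. For $M=1$, their Proposition 3 states that preferences are bundle-consistent if and only if these vectors form a totally unimodular set. The next lemma, a version of \citet[Theorem 1]{BJKT21}, shows that this is the condition $\delta=1$.

\begin{lemma}\label{lem:effects}
If $M=1$, the vectors of Definition~\ref{def:effect} are the compensated price effects and their negatives.
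\end{lemma}

\begin{proof}
With $M=1$, Definition~\ref{def:effect} says that some Hicksian demand set equals $\{x,x+d\}$. Suppose so, and choose the sign of $d$ so that $d_i=1$ for some $i$. A small rise in $p_i$ makes $x$ uniquely demanded, and reversing it exhibits $d$ as a compensated price effect.

Conversely, suppose that $d$ results from lowering $p_i$. Then $x_i=0$ and $d_i=1$. At the intermediate price at which $x$ and $x+d$ tie, every demanded bundle other than $x$ contains good $i$. The convex hull of demand is then a pyramid with apex $x$, and $x+d$ is a vertex of its base. So $[x,x+d]$ is an edge, and $\{x,x+d\}$ is a demand set by Lemma~\ref{lem:faces} below.
\end{proof}

Several ingredients of the proofs come from discrepancy theory. The Cauchy--Binet estimate in Lemma~\ref{lem:direction} follows \citet{Matousek} and \citet{JR}. Smoothed maxima and barriers were used to find signs by \citet{LRR}, \citet{PV}, and \citet{BLV}, and \citet{BN} rounded within the faces of matroid polytopes. The counting step in the lower bound is a lattice version of the argument of \citet{LSV}. Proposition~\ref{prop:log} uses the Haar matrix, whose discrepancy was studied by \citet{Kunisky} and \citet{LN}, and Proposition~\ref{prop:index}(c) is \citet[Lemma 4]{Matousek}.

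There are two new ingredients. The first is a potential that measures progress in a changing set of coordinates, while determinants are computed from edges; this is what handles arbitrary polytopes. The second is an economy that turns a lattice obstruction into a lower bound at all prices, even with income effects.

\section{Proofs}

The proofs appear in logical order. All upper bounds rest on Proposition~\ref{prop:round} or its proof, and the lower bounds rest on Lemma~\ref{lem:lattice}.

\subsection{Preliminaries}

Each demand set $D^j(p)$ is a Hicksian demand set. Indeed, if $u$ is the utility that agent $j$ attains, then $s^j(x;u)+p\cdot x\ge w_0^j+p\cdot w^j$ for all $x\in X^j$, with equality exactly on $D^j(p)$.

\begin{lemma}\label{lem:faces}
If $F$ is a nonempty face of $\Conv\DH(p;u)$, then $F\cap\DH(p;u)$ is a Hicksian demand set. In particular, each edge of $\Conv\DH(p;u)$ is parallel to a price effect.
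\end{lemma}

\begin{proof}
Let $F$ be the set of minimizers of $c\cdot x$ on the convex hull. As the feasible set is finite, $\DH(p+\varepsilon c;u)=F\cap\DH(p;u)$ for small $\varepsilon>0$. If $F$ is an edge, a primitive integer vector along it satisfies Definition~\ref{def:effect}.
\end{proof}

\begin{lemma}\label{lem:convex}
In every economy, there is a price vector $p$ with $\sum_jw^j\in\sum_j\Conv D^j(p)$.
\end{lemma}

\begin{proof}
Fix $K>0$. Apply Kakutani's theorem on $[-K,K]^I\times\prod_j\Conv X^j$, letting each $y^j$ be chosen from $\Conv D^j(p)$ and letting $p$ maximize $p\cdot z$, where $z=\sum_j(y^j-w^j)$. At a fixed point, $p\cdot z=K\|z\|_1$.

Let $u^j$ be the utility of agent $j$'s endowment. Each $x\in D^j(p)$ yields at least $u^j$, so
\[
p\cdot(x-w^j)\le c^j:=w_0^j-\min_{x'\in X^j}s^j(x';u^j).
\]
Hence $\|z\|_1\le\sum_jc^j/K$. As $p$ varies, the compact set $\sum_j(\Conv D^j(p)-w^j)$ takes only finitely many values. So it contains $0$ at the fixed point once $K$ is large.
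\end{proof}

\subsection{Rounding within polytopes}\label{app:round}

For $j\in J$, let $P^j\subseteq[0,M]^m$ be a polytope with integer vertices. Let $\pi:\R^m\to\R^I$ be linear, and let $\D\subseteq\Z^I$ be a finite set with index $\delta$. Assume that
\begin{equation}\label{eq:edges}
\text{each edge of each $P^j$ is parallel to some $b\in\Z^m\setminus\{0\}$ with $\pi(b)\in\D\cup\{0\}$.}
\end{equation}
Let $Y=\prod_jP^j$ and fix $x\in Y$. Write $S(u)=\sum_j\pi(u^j)$ and $z(y)=S(y-x)$. The vertices of $Y$ are the profiles of vertices of the $P^j$.

\begin{prop}\label{prop:round}
\begin{enumerate}[label=(\alph*)]
\item Some vertex $v$ of $Y$ has $\nm{z(v)}\le2M\delta\ln(2n)$.
\item For each $0<\alpha\le\frac12$, some vertex $v$ of $Y$ has $\nm{z(v)}\le(5M/\alpha)\max_{k\le n}\delta_k(n/k)^\alpha$.
\item If $M=1$ and $\pi$ is the identity, then $x$ is a convex combination of vertices $v$ of $Y$ that each have $\nm{z(v)}\le9\delta\ln(2n)$.
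\end{enumerate}
\end{prop}

\paragraph*{Faces and coordinates.}
For $y\in Y$, let $F^j(y)$ be the face of $P^j$ whose relative interior contains $y^j$, and let $L^j(y)$ be the linear space parallel to it. Put $L(y)=\prod_jL^j(y)$ and $N(y)=\dim L(y)$. Thus $y$ is a vertex if and only if $N(y)=0$. For $u\in L(y)$ and small $|t|$, the point $y+tu$ lies in $Y$ and has the same faces as $y$.

Let $y^0$ be any vertex of the polytope $\{y\in Y: z(y)=0\}$. Then $S$ is injective on $L(y^0)$, so
\begin{equation}\label{eq:start}
z(y^0)=0\quad\text{and}\quad N(y^0)\le n.
\end{equation}

A \emph{chart} at $y$ is a profile $R=(R^j)$ of subsets of $\{1,\dots,m\}$ such that projecting onto the coordinates in $R^j$ maps $L^j(y)$ bijectively to $\R^{R^j}$. Charts always exist. If $F^j(y')\subseteq F^j(y)$ for all $j$, then every chart at $y$ contains a chart at $y'$. Define
\[
\|u\|_R^2=\sum_j\sum_{i\in R^j}(u^j_i)^2,\qquad
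W_R(y)=\frac4{M^2}\sum_j\sum_{i\in R^j}y^j_i(M-y^j_i),
\]
and let $W(y)$ be the minimum of $W_R(y)$ over the charts $R$ at $y$. Then $0\le W\le N$.

Both $N$ and $W$ are lower semicontinuous. To see this, let $y^\nu\to y$, and pass to a subsequence along which the faces and a minimizing chart $R$ are constant. The faces of $y$ are contained in those of $y^\nu$. So $N(y)\le N(y^\nu)$, and $R$ contains a chart at $y$, which gives $W(y)\le W_R(y)=\lim W(y^\nu)$.

Along a line $y+tu$, the second derivative of $W_R$ is $-8\|u\|_R^2/M^2$. Hence, for smooth concave $g$,
\begin{equation}\label{eq:concave}
\frac{d^2}{dt^2}\,g\big(W_R(y+tu)\big)\le-\frac{8}{M^2}\,g'\big(W_R(y+tu)\big)\,\|u\|_R^2 .
\end{equation}

\paragraph*{A trade that barely moves excess demand.}
The next lemma is the only place in this subsection where \eqref{eq:edges} is used.

\begin{lemma}\label{lem:direction}
Let $N=N(y)\ge1$, let $R$ be a chart at $y$, let $\omega$ be a probability vector on $I$, and let $\alpha\ge0$. There is a nonzero $u\in L(y)$ with
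\[
\sum_{i\in I}\omega_i^{1+\alpha}S(u)_i^2\le\frac{\ee\,\delta_N^2}{N^{1+\alpha}}\,\|u\|_R^2 .
\]
\end{lemma}

\begin{proof}
If $N>n$, take $u$ in the kernel of $S$. So let $N\le n$. The edges of a face span its parallel space, so each $L^j(y)$ has a basis of integer vectors as in \eqref{eq:edges}. Let $B$ be the $n\times N$ matrix of their images under $\pi$. Let $C$ be the block-diagonal $N\times N$ matrix of their restrictions to the sets $R^j$. If $u$ has coefficient vector $\xi$ in these bases, then $S(u)=B\xi$ and $\|u\|_R=\|C\xi\|_2$. The matrix $C$ is integral and nonsingular, so $|\det C|\ge1$.

Let $\Omega$ be the diagonal matrix with entries $\omega_i^{1+\alpha}$. The minimum over $u\ne0$ of the left side divided by $\|u\|_R^2$ is the least eigenvalue of the positive semidefinite matrix $C^{-\top}B^\top\Omega BC^{-1}$. It is therefore at most $\det(B^\top\Omega B)^{1/N}$.

Each $N\times N$ minor of $B$ has absolute value at most $\delta_N^N$, since it vanishes if a column is zero or repeated. By the Cauchy--Binet formula,
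\[
\det(B^\top\Omega B)\le\delta_N^{2N}\sum_{|T|=N}\prod_{i\in T}\omega_i^{1+\alpha}
\le\delta_N^{2N}\,N^{-\alpha N}\,\frac1{N!}.
\]
Here we used $\prod_{i\in T}\omega_i\le N^{-N}$ and $\sum_{|T|=N}\prod_{i\in T}\omega_i\le(\sum_i\omega_i)^N/N!$. The lemma follows since $N!\ge(N/\ee)^N$.
\end{proof}

\paragraph*{Proof of Proposition~\ref{prop:round}(a).}
For $\lambda>0$, let $\Phi_\lambda(z)=\ln\sum_i2\cosh(\lambda z_i)$. Then $\Phi_\lambda(z)\ge\lambda\nm z$ and $\Phi_\lambda(z)\ge\Phi_\lambda(0)=\ln(2n)$. Direct differentiation gives
\begin{equation}\label{eq:softmax}
\frac{d^2}{dt^2}\Phi_\lambda(z+th)\Big|_{t=0}\le\lambda^2\sum_i\omega_i(z)h_i^2,
\qquad\text{where }\omega_i(z)=\frac{\cosh(\lambda z_i)}{\sum_k\cosh(\lambda z_k)}.
\end{equation}
Take $\lambda=1/(M\delta)$. The lower semicontinuous function
\[
\Psi(y)=\Phi_\lambda(z(y))+\ln(1+W(y))
\]
attains its minimum over $Y$ at some point $v$.

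Suppose that $N=N(v)\ge1$. Let $R$ be a chart that attains $W(v)$, and take $u$ from Lemma~\ref{lem:direction} with $\omega=\omega(z(v))$ and $\alpha=0$. The smooth function
\begin{equation}\label{eq:psi}
\psi(t)=\Phi_\lambda(z(v+tu))+\ln\big(1+W_R(v+tu)\big)
\end{equation}
satisfies $\psi(t)\ge\Psi(v+tu)\ge\Psi(v)=\psi(0)$ for small $|t|$. So $\psi''(0)\ge0$. But $1+W_R(v)\le2N$, so \eqref{eq:concave} and \eqref{eq:softmax} give
\[
\psi''(0)\le\Big(\frac{\ee\lambda^2\delta^2}{N}-\frac{4}{M^2N}\Big)\|u\|_R^2=\frac{\ee-4}{M^2N}\|u\|_R^2<0 .
\]
This contradiction shows that $v$ is a vertex. By \eqref{eq:start},
\[
\lambda\nm{z(v)}\le\Psi(v)\le\Psi(y^0)\le\ln(2n)+\ln(1+n)\le2\ln(2n).\qquad\qed
\]

\paragraph*{Proof of Proposition~\ref{prop:round}(b).}
Let $A=\max_{k\le n}\delta_kk^{-\alpha}$. If $A=0$, then $\pi$ vanishes on all edges and every vertex has $z(v)=0$. Otherwise, let $\theta=AM/\alpha$ and $r=1/\alpha-1\ge1$. For $y\in Y$ and $\tau>\nm{z(y)}$, put
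\[
\Psi(y,\tau)=\tau+\frac{\theta^{r+1}}r\sum_{i\in I}\sum_{\sigma=\pm1}\big(\tau-\sigma z_i(y)\big)^{-r}+\theta\,(1+W(y))^\alpha .
\]
The sublevel sets of $\Psi$ are compact, so it has a minimizer $(v,\tau)$. Write $a_{i\sigma}=\theta/(\tau-\sigma z_i(v))$. The first-order condition in $\tau$ says that $\omega_i=\sum_\sigma a_{i\sigma}^{r+1}$ defines a probability vector. As $r+2=(r+1)(1+\alpha)$, we have $\sum_\sigma a_{i\sigma}^{r+2}\le\omega_i^{1+\alpha}$.

Suppose that $N=N(v)\ge1$. Choose $R$ as in part (a), and take $u$ from Lemma~\ref{lem:direction} for this $\omega$ and $\alpha$. Move along $u$ while holding $\tau$ and $R$ fixed. The second derivative of the middle term of $\Psi$ is
\[
\frac1{\alpha\theta}\sum_{i,\sigma}a_{i\sigma}^{r+2}S(u)_i^2\le\frac{\ee A^2N^{\alpha-1}}{\alpha\theta}\|u\|_R^2=\frac{\ee AN^{\alpha-1}}M\|u\|_R^2 .
\]
By \eqref{eq:concave}, the second derivative of the last term is at most
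\[
-\frac{8\theta\alpha(2N)^{\alpha-1}}{M^2}\|u\|_R^2\le-\frac{4AN^{\alpha-1}}M\|u\|_R^2 .
\]
The sum is negative, which is a contradiction as in part (a). So $v$ is a vertex. At the point $(y^0,\theta(2n)^\alpha)$, each of the three terms of $\Psi$ is at most $\theta(2n)^\alpha$. Hence $\nm{z(v)}\le3\theta(2n)^\alpha\le5AMn^\alpha/\alpha$.\qed

\paragraph*{Proof of Proposition~\ref{prop:round}(c).}
By the separating hyperplane theorem, it suffices to find, for each linear functional $c$, a vertex $v$ with $c(v)\le c(x)$ and $\nm{z(v)}\le9\delta\ln(2n)$. Choose $y^0$ in \eqref{eq:start} to minimize $c$, so that $c(y^0)\le c(x)$. Let $\lambda=1/(3\delta)$, and let $v$ minimize
\[
\Psi(y)=\Phi_\lambda(z(y))+\ln(1+W(y))+\ln(1+N(y))
\]
over $\{y\in Y:c(y)\le c(x)\}$. Suppose that $N=N(v)\ge1$. There are two cases.

First, suppose that $\dim F^j(v)>2N/3$ for some $j$. Replace $v^j$ by a vertex of $F^j(v)$ that does not raise $c$. Each component of $z$ changes by at most $1$, so the first term of $\Psi$ rises by at most $\lambda\le1/3$. The second term does not rise. The new dimension $N'$ satisfies $3N'<N$, so $2(1+N')\le1+N$ and the third term falls by at least $\ln2>1/3$. This contradicts minimality.

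Second, suppose that all the faces have dimension at most $2N/3$. Then $J$ splits into two groups whose faces have total dimension at least $N/3$ each. (Let the first group be one agent of dimension at least $N/3$ if there is one, and otherwise add agents until the total first reaches $N/3$.) Let $R$ attain $W(v)$, and write $Q(u)=\sum_i\omega_i(z(v))S(u)_i^2$. Applying Lemma~\ref{lem:direction} to each group separately gives two nonzero vectors with disjoint supports, each satisfying $Q(\cdot)\le3\ee\delta^2\|\cdot\|_R^2/N$. Some nonzero linear combination $u$ of them has $c(u)=0$. Since $Q(u'+u'')\le2Q(u')+2Q(u'')$, we have $Q(u)\le6\ee\delta^2\|u\|_R^2/N$. Both $c$ and $N$ are locally constant along $u$, and the function \eqref{eq:psi} has
\[
\psi''(0)\le(6\ee/9-4)\|u\|_R^2/N<0 .
\]
This again contradicts minimality.

So $v$ is a vertex, and $\lambda\nm{z(v)}\le\Psi(y^0)\le3\ln(2n)$.\qed

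\subsection{Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:multi} and Proposition~\ref{prop:profile}}

By Lemma~\ref{lem:convex}, there are $p$ and $x^j\in\Conv D^j(p)$ with $\sum_jx^j=\sum_jw^j$. Let $P^j=\Conv D^j(p)$, let $\pi$ be the identity, and let $\D$ be the set of price effects. Lemma~\ref{lem:faces} gives \eqref{eq:edges}. The vertices of $P^j$ are demanded bundles, and $z(v)$ is the excess demand at $v$. So Proposition~\ref{prop:round}(a) gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:multi}(a), and Proposition~\ref{prop:round}(b) gives Proposition~\ref{prop:profile}.

For Theorem~\ref{thm:multi}(b), we treat units as separate items. Let $\pi$ map a vector indexed by $I\times\{1,\dots,M\}$ to its total for each good. Let $P^j$ be the convex hull of the $0$--$1$ vectors that $\pi$ maps into $D^j(p)$. Then $\pi(P^j)=\Conv D^j(p)$, so each $x^j$ lifts to $P^j$. The bound follows from Proposition~\ref{prop:round}(a), with $1$ in place of $M$, once we verify \eqref{eq:edges} for the set $\D$ of price effects of $\U$.

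Consider an edge of $P^j$ whose endpoints have distinct images $a$ and $a'$. We must show that $a'-a\in\D$. Choose item prices $c$ whose minimizers over $P^j$ form exactly that edge. Let $C_i(k)$ be the total price of the $k$ cheapest items of good $i$, which is convex in $k$. The least cost of assembling a bundle $x$ from items is $C(x)=\sum_iC_i(x_i)$. So the minimizers of $C$ on $D^j(p)$ are exactly $a$ and $a'$. Write $D^j(p)=\DH^j(p;u)$. For small $\varepsilon>0$,
\[
\argmin_{x\in X^j}\{s^j(x;u)+p\cdot x+\varepsilon C(x)\}=\{a,a'\}.
\]
Choose $q$ so large that each concave function $A_i(k)=q_ik-\varepsilon C_i(k)$ is nondecreasing. By strong invariance, $U^j(x_0+\sum_iA_i(x_i),x)$ lies in $\U$. Its Hicksian demand at prices $p+q$ and utility level $u$ is $\{a,a'\}$. Hence $a'-a\in\D$.\qed

\subsection{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:multi}}

\begin{lemma}\label{lem:lattice}
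Let $\U$ be invariant, let $d^1,\dots,d^n$ be linearly independent price effects of $\U$, and let $\Lambda=\sum_t\Z d^t$. For every $b\in\Z^I$, we have $\imb(\U)\ge\min_{\ell\in\Lambda}\nm{b-\ell}$.
\end{lemma}

\begin{proof}
For each $t$, choose $U^t\in\U$, a utility level $u^t$, and prices $p^t$ at which the Hicksian demand set $E^t$ has at least two elements and lies in a translate of $\Z d^t$. Choose $p$ with $p\ge p^t$ for all $t$ and $p_i\ge1$ for all $i$. Replacing $U^t$ by $U^t(x_0+(p-p^t)\cdot x,x)$, we may assume that $p^t=p$. Let $s^t$ be the associated money requirement.

Fix a large integer $K$. The economy has three kinds of agents.
\begin{itemize}
\item \emph{Traders.} For each $t$ and each of the two extreme elements $w$ of $E^t$, there are $K$ agents with utility $U^t$ and endowment $(s^t(w;u^t),w)$. Their demand at $p$ is $E^t$. By continuity, there is $\varepsilon\in(0,1)$, independent of $K$, such that their demand at $p+h$ is contained in $E^t$ whenever $\nm h\le\varepsilon$.
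\item \emph{Stabilizers.} There are $K$ additive agents who own one unit of each good $i$ and value it at $p_i+\varepsilon$. There are also $K$ additive agents who own no goods and value good $i$ at $p_i-\varepsilon$.
\item \emph{Shifters.} If $b_i>0$, there are $b_i$ agents with the zero valuation and endowment $\unit i$. If $b_i<0$, there are $|b_i|$ agents with valuation $2p_ix_i$ who own no goods.
\end{itemize}
At $p$, the traders' net demands lie in $\Lambda$, the stabilizers do not trade, and the shifters' net demands sum to $-b$. So every selection of excess demand at $p$ lies in $\Lambda-b$. It remains to show that excess demand is large at all other prices.

Let $h\ne0$, and select a demanded bundle for each agent at $p+h$. Call $h\cdot(x-w)$ the \emph{contribution} of an agent with endowment $w$ who selects $x$. The contributions sum to $h\cdot z$, where $z$ is excess demand. Each trader and stabilizer demands her endowment at $p$, so
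\[
U\big(w_0-(p+h)\cdot(x-w),x\big)\ge U(w_0,w)\ge U\big(w_0-p\cdot(x-w),x\big).
\]
Her contribution is therefore nonpositive. The shifters together contribute at most $n\|b\|_1\nm h$.

By linear independence, there is $\gamma\in(0,1]$ such that $\max_t|h\cdot d^t|\ge\gamma\nm h$ for all $h$. We claim that some $K$ traders or stabilizers each contribute at most $-\gamma\nm h$.

Suppose first that $\nm h>\varepsilon$, and take $i$ with $|h_i|=\nm h$. If $h_i>0$, each stabilizer of the first type sells good $i$, and sells only goods whose prices have risen. She contributes at most $-\nm h$. If $h_i<0$, the same bound holds for the second type.

Suppose next that $\nm h\le\varepsilon$, and take $t$ with $|h\cdot d^t|\ge\gamma\nm h$. A type-$t$ trader with endowment $w$ who chooses $x\in E^t$ is left with money $s^t(x;u^t)-h\cdot(x-w)$. So her utility exceeds $u^t$ if and only if $h\cdot(x-w)<0$. For one of the two endowments, moving to the other extreme of $E^t$ achieves this. The $K$ traders with that endowment must then select bundles $x\in E^t$ with $h\cdot(x-w)<0$. As $x-w\in\Z d^t$, each contributes at most $-|h\cdot d^t|$. This proves the claim.

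It follows that $-n\nm h\nm z\le h\cdot z\le(n\|b\|_1-K\gamma)\nm h$. Hence $\nm z\ge K\gamma/n-\|b\|_1$, which exceeds $\min_{\ell\in\Lambda}\nm{b-\ell}$ for large $K$.
\end{proof}

To prove the lower bounds, we may assume that $\delta>1$. Choose $k$ price effects and a set $T$ of $k$ goods whose submatrix $B$ has $|\det B|=\delta^k$. Add the vectors $\unit i$ for $i\notin T$, which are price effects of the zero valuation. These $n$ vectors are linearly independent and generate the lattice $\Lambda=\{x\in\Z^I:x_T\in B\Z^k\}$. Let $\rho$ be the largest distance, in the sup norm, from an integer vector to $\Lambda$. The $(2\rho+1)^k$ integer vectors in $[-\rho,\rho]^T$ then meet all $\delta^k$ cosets of $B\Z^k$ in $\Z^T$. So $\rho\ge(\delta-1)/2$, and Lemma~\ref{lem:lattice} gives $\imb(\U)\ge\rho$.\qed

\subsection{Proof of Propositions~\ref{prop:index} and~\ref{prop:log}}

Let $B$ be a $k\times k$ submatrix of the price effects. Part (a) of Proposition~\ref{prop:index} is Hadamard's inequality.

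For part (b), order the rows along the line, and replace each row after the first by its difference with the preceding row. The determinant is unchanged. The indicator of a union of at most $s$ intervals becomes a vector with at most $2s$ nonzero entries, each $\pm1$. Every price effect is a difference of two such indicators, so each new column has Euclidean norm at most $\sqrt{8s}$. Hadamard's inequality applies again.

For part (c), let $B_g$ consist of the $k_g$ rows of $B$ in group $g$, omitting groups with $k_g=0$. By Fischer's inequality, the Cauchy--Binet formula, and the concavity of the logarithm,
\[
(\det B)^2\le\prod_g\det(B_gB_g^\top)\le\prod_g\binom k{k_g}\le\prod_g(\ee k/k_g)^{k_g}\le(\ee t)^k .
\]

The upper bounds in Proposition~\ref{prop:log} follow from part (b) and Theorem~\ref{thm:main}. For the lower bound, let $k=\lfloor\log_2n\rfloor$ and let $T$ consist of the first $2^k$ goods. Halve $T$ repeatedly to obtain a binary tree of intervals of depth $k$. For each internal node $t$, with halves $T_t^+$ and $T_t^-$, put $d^t=\one_{T^+_t}-\one_{T^-_t}$. This is a price effect of an agent whose only feasible bundles are those two halves. The vectors $\one_T$ and $\unit i$, for $i\notin T$, are also price effects. Together, these are $n$ orthogonal vectors; let $\Lambda$ be the lattice that they generate.

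Take $b=\sum_t\one_{T_t^+}=\frac12\sum_td^t+\frac k2\one_T$. For $\ell\in\Lambda$, the vector $b-\ell$ agrees on $T$ with $\theta_0\one_T+\sum_t\theta_td^t$, where $\theta_t\in\frac12+\Z$ for each node $t$. Descend the tree, at each node entering the half on which $\theta_td^t$ is positive. This leads to a good at which $b-\ell$ is at least $\theta_0+k/2$. Always entering the other half leads to a good at which it is at most $\theta_0-k/2$. So $\nm{b-\ell}\ge k/2$, and Lemma~\ref{lem:lattice} completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:auction}}

Add more than $\max_iq_i$ sellers with the zero valuation on $\{0,1\}^I$, who together own $q_i-\rho$ units of each good $i$. The index is unchanged. Theorem~\ref{thm:main} gives prices $p$ and demanded bundles at which total demand for good $i$, including the sellers', lies in $[q_i-2\rho,q_i]$. If $p_i<0$, then every seller would demand good $i$; so $p\ge0$. If $p_i>0$, no seller demands it, so the bidders buy at least $q_i-2\rho$ units.

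Let $\Sigma\ge0$ be the bidders' total surplus. Any allocation within the supply has value at most $\Sigma+p\cdot q$. Ours has value at least $\Sigma+(1-2\rho/\min_iq_i)\,p\cdot q$, and also at least $0$. The welfare bound follows.\qed

\subsection{Proof of Theorem~\ref{thm:lottery}}

Let $x^j$ be the mean of agent $j$'s lottery. Consider the linear program that maximizes her expected value over lotteries with mean $x^j$. By duality, an optimal lottery is supported on the demand set $D^j(p^j)$ for some price vector $p^j$. The valuation $V^j$ is affine on that set, so every lottery on $D^j(p^j)$ with mean $x^j$ is optimal. Apply Proposition~\ref{prop:round}(c) to $P^j=\Conv D^j(p^j)$, using Lemma~\ref{lem:faces} to verify \eqref{eq:edges}.\qed

\subsection{Proof of Theorem~\ref{thm:alg}}

We use the following results of \citet[Chapter 6]{GLS}. For a rational polyhedron whose defining inequalities have a known polynomial bound on their encoding length, separation and linear optimization reduce to each other in polynomial time. Given either oracle, one can also compute in polynomial time the affine hull and an optimal dual solution to any bounded linear program over the polyhedron.

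\paragraph*{Prices.}
Following \citet{NS}, minimize $p\cdot\sum_jw^j+\sum_j\sigma^j$ subject to $\sigma^j+p\cdot x\ge V^j(x)$ for all $j$ and $x\in X^j$. Demand queries provide separation. The dual program assigns each agent a lottery subject to market clearing in expectation, and is feasible because of the endowments. Solving both programs and using complementary slackness yields $p$ and $x^j\in P^j:=\Conv D^j(p)$, of polynomial encoding length, with $\sum_jx^j=\sum_jw^j$.

A demand query at $p+\varepsilon c$, for a small $\varepsilon>0$ of polynomial encoding length, minimizes $c$ over $P^j$. So we can separate over $P^j$ and compute the longest feasible step in any direction. We can also compute $L^j(y)$, which is the affine hull of $(P^j-y^j)\cap(y^j-P^j)$. We store $L^j(y)$ by the basis that restricts to the identity on $R^j$. This basis has encoding length polynomial in $n$, whatever $y$ is, because $L^j(y)$ is spanned by vectors in $\{-1,0,1\}^I$.

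Starting from $x$, while $N(y)>n$, move along a nonzero $u\in L(y)$ with $S(u)=0$ until a face shrinks. After at most $n|J|$ moves, we reach a point $y^0$ satisfying \eqref{eq:start}.

\paragraph*{Rounding.}
For $g=1,2,4,\dots$, we run the following procedure from $y^0$, stopping at the first run that does not abort. Put $\lambda=1/(3g)$ and $t_0=1/(4n)$. We maintain a chart $R$ at the current point $y$, passing to a chart contained in $R$ whenever a face shrinks. The potential is $\Phi_\lambda(z(y))+\ln(1+W_R(y))$, and shrinking $R$ does not raise it. While $N=N(y)\ge1$, we repeat three steps.
\begin{enumerate}
\item Compute multiples $\tilde\omega_i$ of $1/n$ with $1/n\le\tilde\omega_i-\omega_i(z(y))\le3/n$. Thus $\sum_i\tilde\omega_i\le4$.
\item By Gaussian elimination on a rational quadratic form, find a nonzero $u\in L(y)$ with $\sum_i\tilde\omega_iS(u)_i^2\le11g^2\|u\|_R^2/N$. Abort if there is none. Scale $u$ so that $1/2\le\|u\|_R\le1$.
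\item Let $\psi(t)$ be the potential at $y+tu$, with $R$ fixed. Evaluate $\psi'(0)$ to within $t_0/(12n)$, and choose the sign of $u$ so that $\psi'(0)\le t_0/(12n)$. Move to $y+tu$ for the largest feasible $t\le t_0$.
\end{enumerate}
Since $4\ee<11$, Lemma~\ref{lem:direction} shows that the run does not abort if $g\ge\delta$. So the final value of $g$ is less than $2\delta\le2\sqrt n$.

Consider a step of any run. As $\tilde\omega_i\ge1/n$, we have $\nm{S(u)}\le g\sqrt{11n}$, and hence $\lambda t_0\nm{S(u)}<0.28$. During the step, each weight $\omega_i$ therefore grows by a factor of at most $\ee^{0.56}<2$. By \eqref{eq:concave} and \eqref{eq:softmax}, throughout the step,
\[
\psi''\le\Big(\frac{22}9-4\Big)\frac{\|u\|_R^2}N\le-\frac1{3n},
\qquad\text{so}\qquad
\psi(t)-\psi(0)\le\frac{t_0t}{12n}-\frac{t^2}{6n}.
\]
A step of length $t_0$ lowers the potential by at least $1/(192n^3)$. A shorter step raises it by at most $1/(192n^3)$ and shrinks a face, which can happen at most $n$ times. The potential starts at no more than $2\ln(2n)$ and is always positive. So each run takes $O(n^3\ln(2n))$ steps. A run that does not abort ends at a vertex $v$ with
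\[
\nm{z(v)}\le3g\Big(2\ln(2n)+\frac1{192}\Big)\le7g\ln(2n)\le14\,\delta\ln(2n).
\]

Finally, the encoding length of each direction $u$ is bounded by a polynomial that does not depend on the current point. The facets of the $0$--$1$ polytopes $P^j$ also have polynomial encoding length. Each move therefore multiplies the common denominator of $y$ by an integer whose length is bounded by a fixed polynomial. As there are polynomially many moves, all numbers remain of polynomial length.\qed

\end{document}
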